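\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\bd}{\partial}
\newcommand{\ro}{\varrho}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Word length in amenable hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Cornulier, Monod and Tessera identified the amenable non-elementary
hyperbolic locally compact groups with the semidirect products of a noncompact
group by a compacting action of $\ZZ$ or $\RR$. We give a short and elementary
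proof of their theorem. In one direction, the word metric is computed up to an
additive error of~$1$. In the other, an invariant mean yields a single
inequality for the word length, from which the decomposition is read off.
Neither the classification of actions on hyperbolic spaces nor the solution to
Hilbert's fifth problem is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From Heintze groups to compacting automorphisms}

By a theorem of E.~Heintze~\cite{Heintze}, negative curvature on a connected
Lie group always comes from a one-parameter group contracting a nilpotent
normal subgroup. The basic example is the group of maps $x\mapsto ax+b$ with
$a>0$, which is a model of the hyperbolic plane. Caprace, Cornulier, Monod and
Tessera~\cite{CCMT} discovered that a similar mechanism is at work in every
locally compact group where amenability and hyperbolicity coexist in a
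nontrivial way.

We adopt their terminology. A locally compact group $G$ is \textbf{hyperbolic}
if the word metric of some compact generating set is hyperbolic in the sense of
Gromov. It is then \textbf{non-elementary} if its boundary $\bd G$ is
uncountable; the only other possibilities are zero and two
points~\cite[\S 3.1, \S 8.2]{Gro}. An automorphism $\varphi$ of a locally
compact group $H$ is \textbf{compacting} if one compact set $V\se H$ contains,
for every $h\in H$, all but finitely many terms of the sequence
$(\varphi^n(h))_{n\geq 0}$.

Our purpose is to give a simple proof of the following result, which is
Theorem~A in~\cite{CCMT}.

\begin{thmintro}[Caprace--Cornulier--Monod--Tessera]\label{thm:A}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is amenable and non-elementary hyperbolic.
\item $G\cong H\rtimes_\alpha\Lambda$, where $\Lambda$ is $\ZZ$ or $\RR$, the
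group $H$ is noncompact, and the automorphism $\alpha(1)$ of $H$ is compacting.
\end{enumerate}
\end{thmintro}

The original proof of (i)$\Rightarrow$(ii) begins by constructing, with the
help of Yamabe's theorem, a proper geodesic space on which $G$ acts. Gromov's
classification of actions and the ping-pong lemma provide a fixed point at
infinity. The Busemann quasicharacter of this point is shown to be a continuous
homomorphism, and the compaction is obtained by proving that its kernel is
proper and transitive on the rest of the boundary. Yamabe's theorem returns in
the splitting over $\RR$. A second route from the fixed point to~(ii), through
asymptotic cones and the modular function, was found by
A.~Le~Boudec~\cite{LeBoudec} in the wider setting of lacunary hyperbolic
groups. For (ii)$\Rightarrow$(i), the method of~\cite{CCMT} is to move
geodesics to a normal form and then to collapse triangles step by step; it was
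extended to actions of $\ZZ^n$ in~\cite{ABR}.

\subsection{An inequality for the word length}

We shall work in the group itself and use no geometry other than the four-point
condition. Write $\|g\|$ for the word length. The hypotheses of~(i) are
exploited through the following statement.

\begin{thmintro}\label{thm:B}
Let $G$ be an amenable hyperbolic locally compact group with infinite boundary.
Then there are a continuous homomorphism $\beta\colon G\to\RR$ and a constant
$C$ such that
\begin{equation}\tag{$*$}\label{eq:star}
\|gh\|\ \leq\ \max\big\{\|g\|-\beta(h),\ \|h\|+\beta(g)\big\}+C
\qquad\text{for all } g,h\in G.
\end{equation}
\end{thmintro}

The number $\beta(g)$ is the average of $z\mapsto\|z\|-\|g\inv z\|$ under an
invariant mean, so that $\beta$ is a homomorphism from the outset. Two
applications of~\eqref{eq:star} show that conjugation by a suitable element
shortens all long elements of $\Ker\beta$, and this is the required compaction.
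For the converse, we compute the word metric of the semidirect product in terms
of a function satisfying the ultrametric inequality up to an additive constant.
The four-point condition and the size of the boundary are then visible on the
formula.

Several of the ideas involved have a history. Characters were obtained by
averaging the distance cocycle by Karlsson and Ledrappier~\cite{KL}, in the
context of random walks. Lemma~\ref{lem:mean} is a counterpart for means of the
known concentration of invariant boundary measures on at most two points
(see~\cite{Kai}); its proof adapts the shadow lemma of Sullivan~\cite{Sul} and
Coornaert~\cite{Coo}. The distance formula of Lemma~\ref{lem:distance}, and the
way it implies hyperbolicity, are modelled on the hyperbolic cones of Gromov
and Bonk--Schramm~\cite[\S 7]{BS}. From~\cite{CCMT} we retain the plan of
finding $H$ as the kernel of a Busemann character, the use of Baire's theorem,
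and the doubling trick behind the distortion and the amenability of $H$
(see Lemma~4.7 and Propositions~6.1 and~6.5 there). All these steps are proved
below, and the classical facts that we quote are listed in
Section~\ref{sec:pre}. The further results of~\cite{CCMT}, such as the finer
structure of $H$ and the millefeuille spaces of their Theorem~7.3, are not
treated here.

\subsection*{Organization of the paper}

After the preliminaries, Section~\ref{sec:converse} establishes the implication
(ii)$\Rightarrow$(i). Theorem~\ref{thm:B} is proved in Section~\ref{sec:mean}.
In Section~\ref{sec:structure}, we turn~\eqref{eq:star} into a semidirect
decomposition and complete the proof of Theorem~\ref{thm:A}.

\section{Preliminaries on word metrics and amenability}\label{sec:pre}

Locally compact groups are Hausdorff, and no countability assumption is made.
If $G$ is compactly generated, we choose a compact symmetric identity
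neighbourhood $S$ generating it, and write $\|g\|$ for the word length and
$d(x,y)=\|x\inv y\|$. The balls $S^n$ are compact and every compact set lies in
one of them. In particular, the word length is lower semicontinuous, hence
Borel.

Hyperbolicity means that for some $\delta\geq0$ and all $x,y,z,w\in G$, we have
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.
\end{equation}
The \textbf{Gromov product} $(x|y)=\frac12(\|x\|+\|y\|-d(x,y))$ lies between
$0$ and $\|x\|$. The case $w=1$ of~\eqref{eq:four} reads
\begin{equation}\label{eq:hyp}
(x|y)\geq\min\{(x|z),(z|y)\}-\delta,
\end{equation}
and using this twice gives
\begin{equation}\label{eq:hyp2}
(x|y)\geq\min\{(x|u),(u|v),(v|y)\}-2\delta.
\end{equation}
A point of $\bd G$ is represented by a sequence $(x_n)$ with
$(x_n|x_k)\to\infty$ as $n,k\to\infty$; in particular $\|x_n\|\to\infty$. Two
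such sequences represent the same point if $(x_n|y_n)\to\infty$. Otherwise
$(x_n|y_n)$ is bounded, by~\eqref{eq:hyp2}.

Besides Baire's theorem and Haar measure, we use three textbook facts.

\begin{enumerate}[(F1)]
\item Hyperbolicity and the cardinality of the boundary are quasi-isometry
invariants of geodesic spaces, and thus of word metrics~\cite{Vai}. If a closed
cocompact subgroup of $G$ is compactly generated, then so is $G$, and the
inclusion is a quasi-isometry~\cite{CH}.

\item Amenability of $G$ means that $L^\infty(G)$ has a left-invariant mean. It
holds for abelian groups and is stable under extensions. It follows from
F{\o}lner's condition: for every compact $K$ and every $\varepsilon>0$, some
compact $F$ satisfies $\lambda(KF\setminus F)<\varepsilon\lambda(F)$, where
$\lambda$ is a left Haar measure~\cite{Gre}.

\item A compactly generated locally compact abelian group is isomorphic to
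$\RR^k\times\ZZ^l\times K$ with $K$ compact~\cite[Theorem~9.8]{HR}.
\end{enumerate}

\section{From compactions to the four-point condition}\label{sec:converse}

\begin{prop}\label{prop:converse}
Let $G=H\rtimes_\alpha\Lambda$ be as in Theorem~\ref{thm:A}(ii). Then $G$ is
amenable and hyperbolic, and $\bd G$ is uncountable.
\end{prop}

Write $\varphi=\alpha(1)$. The proof rests on two lemmas.

\subsection{A filtration and a distance formula}

\begin{lem}\label{lem:filtration}
There are an integer $p\geq1$ and a compact symmetric identity neighbourhood
$A\se H$ such that the sets $A_n=\varphi^{-pn}(A)$, $n\in\ZZ$, satisfy
$A_nA_n\se A_{n+1}$, and every compact subset of $H$ lies in some $A_n$.
\end{lem}

\begin{proof}
Take $V$ as in the definition of a compacting automorphism, symmetric and
containing~$1$, and set $B=\bigcap_{k\geq0}\varphi^{-k}(V)$. The compact sets
$\varphi^{-n}(B)$ increase with $n$ and cover $H$. By Baire's theorem, $B$ has
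an interior point $u$. Let $A=BB$, a compact symmetric identity neighbourhood.
Given $h\in H$, we have $hu\inv\in\varphi^{-n}(B)$ for some $n\geq0$, and then
$\varphi^{-n}(A)$ contains the neighbourhood $hu\inv B$ of $h$. The interiors
of the sets $\varphi^{-n}(A)$ thus form an increasing cover of $H$, so each
compact set lies in one of them. Choose $p\geq 1$ with
$AA\se\varphi^{-p}(A)$.
\end{proof}

The sets $A_n$ increase with $n$, and induction on $s$ gives
\begin{equation}\label{eq:doubling}
(A_n)^{2^s}\se A_{n+s}\qquad(s\geq0).
\end{equation}
Let $t$ denote the element $-p$ of $\Lambda$, so that $A_n=t^nAt^{-n}$. The
closed cocompact subgroup $G_0=H\rtimes\langle t\rangle$ of $G$ is generated by
$A\cup\{t,t\inv\}$; let $d$ be the corresponding word metric. We call $i$ the
\textbf{height} of $ht^i$, where $h\in H$. For $x=ht^i$ and $y=h't^j$, define
\[
\ro(x,y)=\min\big\{n\geq\max\{i,j\} : h\inv h'\in A_n\big\}.
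\]
This function is symmetric, and $A_nA_n\se A_{n+1}$ implies
\begin{equation}\label{eq:ultra}
\ro(x,y)\leq\max\{\ro(x,z),\ro(z,y)\}+1.
\end{equation}

\begin{lem}\label{lem:distance}
For $x=ht^i$ and $y=h't^j$, the distance $d(x,y)$ differs from
$2\ro(x,y)-i-j$ by at most~$1$.
\end{lem}

\begin{proof}
With $r=\ro(x,y)$, we have $x\inv y\in t^{r-i}At^{j-r}$, whence
$d(x,y)\leq 2r-i-j+1$.

Conversely, consider a shortest path from $x$ to $y$. Let $n$ be the greatest
height it reaches, and $k$ the number of its steps labelled in $A$. Then
$d(x,y)\geq(n-i)+(n-j)+k$. A step $t^{\pm1}$ does not change the
$H$-coordinate, while a step in $A$ taken at height $l$ multiplies it on the
right by an element of $A_l\se A_n$. Thus $h\inv h'\in(A_n)^k$. The integer
$s=\lceil k/2\rceil$ satisfies $k\leq 2s\leq2^s$, so $r\leq n+s$
by~\eqref{eq:doubling}. Therefore $2r\leq 2n+k+1\leq d(x,y)+i+j+1$.
\end{proof}

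\subsection{Proof of Proposition~\ref{prop:converse}}

By (F1) and (F2), it is enough to show that $G_0$ is hyperbolic with
uncountable boundary and that $H$ is amenable.

\medskip\noindent\emph{Hyperbolicity.}
We claim that all $x,y,z,w\in G_0$ satisfy
\[
\ro(x,y)+\ro(z,w)\leq\max\{\ro(x,z)+\ro(y,w),\ \ro(x,w)+\ro(y,z)\}+2.
\]
Exchanging $x$ with $y$ or $z$ with $w$ as needed, assume that $\ro(x,z)$ is
the least of the four values of $\ro$ on the right. Then~\eqref{eq:ultra} gives
$\ro(x,y)\leq\ro(y,z)+1$ and $\ro(z,w)\leq\ro(x,w)+1$, proving the claim. Now
double the inequality and subtract the sum of the four heights from both sides.
By Lemma~\ref{lem:distance}, we obtain~\eqref{eq:four} with $\delta=4$.

\medskip\noindent\emph{The boundary.}
Let $h,h'\in H$ and $n,k\geq0$. Since $\ro(1,ht^{-n})=\ro(1,h)$,
Lemma~\ref{lem:distance} shows that $(ht^{-n}|h't^{-k})$ is within $3/2$ of
\[
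\ro(1,h)+\ro(1,h')-\ro(ht^{-n},h't^{-k}).
\]
As $\ro(ht^{-n},ht^{-k})=-\min\{n,k\}$, the sequence $(ht^{-n})$ represents a
boundary point. Moreover, $h$ and $h'$ give the same point only if $h\inv h'$
lies in the compact set $L=\bigcap_{n\in\ZZ}A_n$.

Let $\lambda$ be a left Haar measure on $H$. Since automorphisms rescale it,
there is $q>0$ with $\lambda(A_n)=q^n\lambda(A)$ for all $n\in\ZZ$. The
noncompact group $H=\bigcup A_n$ has infinite measure, so $q>1$ and
$\lambda(L)=0$. Hence countably many left translates of $L$ cannot cover $H$,
and $\bd G_0$ is uncountable.

\medskip\noindent\emph{Amenability.}
It suffices to check F{\o}lner's condition in $H$ when $K$ is one of the $A_n$.
By~\eqref{eq:doubling}, we have $\lambda(K^{2^s})\leq q^s\lambda(K)$ for all
$s\geq 0$. Given $\varepsilon>0$, this is less than
$(1+\varepsilon)^{2^s-1}\lambda(K)$ for large $s$. Thus
$\lambda(K^{r+1})<(1+\varepsilon)\lambda(K^r)$ for some $r\geq1$, and we take
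$F=K^r$.
\qed

\section{From invariant means to the word length inequality}\label{sec:mean}

In this section, $G$ is as in Theorem~\ref{thm:B}. We fix a left-invariant mean
$m$ and apply it to bounded Borel functions. Setting $m(E)=m(\mathbf 1_E)$, we
also view it as a finitely additive probability measure on Borel sets. The
following lemma says that $m$ is concentrated in a single direction.

\begin{lem}\label{lem:mean}
If $E,F\se G$ are Borel sets with $m(E)>0$ and $m(F)>0$, then the Gromov
product is unbounded on $E\times F$.
\end{lem}

\begin{proof}
Suppose that $(x|y)\leq R-\delta$ for some $R$ and all $(x,y)\in E\times F$.
Put $c=\min\{m(E),m(F)\}$ and, for $g\in G$, consider the shadow
\[
O(g)=\{z\in G : (g|z)\geq\|g\|-R\}.
\]
By~\eqref{eq:hyp}, the function $(g\inv|\,\cdot\,)$ cannot exceed $R$ both at a
point of $E$ and at a point of $F$. It is therefore at most $R$ on the whole of
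one of these sets. The identity $(g|gx)=\|g\|-(g\inv|x)$ now shows that $O(g)$
contains $gE$ or $gF$. Hence $m(O(g))\geq c$ for every $g$.

On the other hand, if $O(g)$ meets $O(h)$, then~\eqref{eq:hyp} gives
\[
(g|h)\geq\min\{\|g\|,\|h\|\}-R-\delta.
\]
Take sequences representing $N$ distinct boundary points, with $N>1/c$. The
lengths of their $n$-th terms tend to infinity, while the mutual Gromov
products of these terms stay bounded. For large $n$, we thus get $N$ pairwise
disjoint shadows, of total mean at least $Nc>1$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $g\in G$, define
\[
f_g(z)=\|z\|-\|g\inv z\|=2(g|z)-\|g\|
\qquad\text{and}\qquad
\beta(g)=m(f_g).
\]
This makes sense because $f_g$ is Borel and $|f_g|\leq\|g\|$. Since
$f_{gh}(z)=f_g(z)+f_h(g\inv z)$ and $m$ is invariant, $\beta$ is a
homomorphism. It is continuous, because $|\beta(g)|\leq1/n$ whenever
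$g^n\in S$.

Let $E_g=\{z : f_g(z)\geq\beta(g)\}$. Outside this set, the integer-valued
function $f_g$ is at most $\lceil\beta(g)\rceil-1$, which is less than its
mean. Hence $m(E_g)>0$. By definition,
\[
2(g|z)\geq\|g\|+\beta(g)\qquad\text{for all }z\in E_g.
\]
Given $g,h\in G$, Lemma~\ref{lem:mean} provides $u\in E_{g\inv}$ and
$v\in E_h$ with $(u|v)\geq\|g\|$, so that $(u|v)\geq(g\inv|u)$.
Then~\eqref{eq:hyp2} yields
\begin{align*}
\|g\|+\|h\|-\|gh\| = 2(g\inv|h)
&\geq\min\{2(g\inv|u),\ 2(v|h)\}-4\delta\\
&\geq\min\{\|g\|-\beta(g),\ \|h\|+\beta(h)\}-4\delta.
\end{align*}
This is~\eqref{eq:star} with $C=4\delta$.
\end{proof}

\section{From the word length inequality to compactions}\label{sec:structure}

\begin{prop}\label{prop:structure}
Let $G$ be a noncompact, compactly generated locally compact group, and let
$\beta\colon G\to\RR$ be a continuous homomorphism satisfying~\eqref{eq:star}.
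Then $G\cong H\rtimes_\alpha\Lambda$, where $H=\Ker\beta$, the group $\Lambda$
is $\ZZ$ or $\RR$, and $\alpha(1)$ is compacting.
\end{prop}

\subsection{Shortening and splitting}

We may assume that $C\geq1$. The first lemma is an explicit estimate in the
spirit of~\cite[Proposition~4.5]{CCMT}.

\begin{lem}\label{lem:shorten}
Let $a\in G$ satisfy $\beta(a)\leq-2C$. Then for all $g\in G$ and $n\geq0$,
\[
\|a^nga^{-n}\|\leq\max\{\|a\|+|\beta(g)|,\ \|g\|-n\}.
\]
\end{lem}

\begin{proof}
Applying~\eqref{eq:star} to the products $(ag)\cdot a\inv$ and $a\cdot g$, we
find
\begin{align*}
\|aga\inv\|&\leq\max\{\|ag\|-C,\ \|a\|+\beta(g)\},\\
\|ag\|-C&\leq\max\{\|a\|-\beta(g),\ \|g\|-1\}.
\end{align*}
This proves the case $n=1$. Since conjugation preserves $\beta$, the general
case follows by induction.
\end{proof}

The second lemma is well known (compare~\cite[Lemma~7.4]{CCMT}). We include a
proof which needs no structure theory beyond the abelian case.

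\begin{lem}\label{lem:section}
Let $M$ be a locally compact group. Any proper continuous surjective
homomorphism $\pi\colon M\to\RR$ has a continuous homomorphic section.
\end{lem}

\begin{proof}
Choose $g_n\in M$ with $\pi(g_n)=1/n$, and fix a non-principal ultrafilter on
the positive integers. For $s\in\RR$, the sequence $g_n^{\lfloor ns\rfloor}$
stays in the compact set $\pi\inv([s-1,s])$; let $x_s$ be its limit along the
ultrafilter. The elements $x_s$ commute with one another, and $\pi(x_s)=s$. The
closed subgroup $P$ that they generate is therefore abelian and maps onto
$\RR$. It is generated by $x_1$ and the compact set $P\cap\pi\inv([0,1])$, so
$P\cong\RR^k\times\ZZ^l\times K$ by~(F3). As $\pi(\ZZ^l\times K)$ is countable,
$\pi$ is a nonzero linear form on $\RR^k$. It thus maps some line
isomorphically onto $\RR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
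Since $G$ is noncompact, it has an element of length $2n$ for some integer
$n>C$. This is a product of two elements of length $n$, which would
contradict~\eqref{eq:star} if $\beta$ were zero. We can thus fix $a\in G$ with
$\beta(a)\leq-2C$. As in~\cite{BW}, consider the subgroup
\[
M=\Big\{g\in G : \sup_{n\in\ZZ}\|a^nga^{-n}\|<\infty\Big\}.
\]
If $g\in M$, then Lemma~\ref{lem:shorten} applied to $a^{k-n}ga^{n-k}$, with
$n$ large, gives
\[
\|a^kga^{-k}\|\leq\|a\|+|\beta(g)|\qquad\text{for all }k\in\ZZ.
\]
These inequalities characterize $M$, which is therefore closed by lower
semicontinuity. The one with $k=0$ shows that $\beta|_M$ is proper. In
particular, $\beta(M)$ is closed in $\RR$.

Next, let $g\in G$ be arbitrary. By Lemma~\ref{lem:shorten}, the sequence
$(a^nga^{-n})_{n\geq0}$ is bounded. Its cluster points form a nonempty compact
set $\Omega$ with $a\Omega a\inv=\Omega$, so that $\Omega\se M$. Since $\beta$
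takes the value $\beta(g)$ on $\Omega$, we conclude that $\beta(G)=\beta(M)$.

Being a nonzero closed subgroup of $\RR$, this image is $c\Lambda$ for some
$c>0$, where $\Lambda$ is $\ZZ$ or $\RR$. There is a continuous homomorphism
$\sigma\colon\Lambda\to G$ with $\beta(\sigma(s))=-cs$: this is clear for
$\ZZ$, and follows from Lemma~\ref{lem:section} applied to $\beta|_M$ for
$\RR$. Hence $G\cong H\rtimes_\alpha\Lambda$ as topological groups, where
$\alpha(s)$ is conjugation by $\sigma(s)$.

Finally, fix an integer $k\geq2C/c$, so that Lemma~\ref{lem:shorten} applies to
$\sigma(k)$. For $h\in H$ and a positive integer $n=jk+r$ with $0\leq r<k$, it
gives
\[
\|\alpha(n)(h)\|\leq\max\{\|\sigma(k)\|,\ \|\alpha(r)(h)\|-j\}.
\]
Thus $\alpha(n)(h)$ lies in the compact set $H\cap S^{\|\sigma(k)\|}$ for all
large $n$, and $\alpha(1)$ is compacting.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

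The implication (ii)$\Rightarrow$(i) is Proposition~\ref{prop:converse}.
Assume~(i). Then $G$ is noncompact, and Theorem~\ref{thm:B} together with
Proposition~\ref{prop:structure} gives $G\cong H\rtimes_\alpha\Lambda$ with
$\alpha(1)$ compacting. If $H$ were compact, then $\ZZ\leq\Lambda$ would be a
closed cocompact subgroup of $G$, and $\bd G$ would have two points by~(F1).
Hence $H$ is noncompact, and (ii) holds.
\qed

\end{document}
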